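\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator*{\Res}{Res}
\def\CX{\mathcal{X}}\def\CL{\mathcal{L}}\def\CR{\mathcal{R}}\def\CN{\mathcal{N}}
\def\sD{\mathsf{D}}\def\sF{\mathsf{F}}\def\sT{\mathsf{T}}\def\sV{\mathsf{V}}
\def\sQ{\mathsf{Q}}\def\sP{\mathsf{p}}
\def\bx{\mathbf{x}}\def\by{\mathbf{y}}\def\bi{\mathbf{i}}\def\bj{\mathbf{j}}
\def\bl{\boldsymbol{\lambda}}\def\la{\lambda}\def\La{\Lambda}
\def\mK{\mathbb{K}}\def\mD{\mathbb{D}}\def\mQ{\mathbb{Q}}
\def\no#1{{:}#1{:}}

\title{S-duality of $qq$-characters and Wilson loops\\ in five-dimensional linear quivers}
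\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fiber-base duality exchanges the five-dimensional linear quivers $U(N)^{M-1}$ and $U(M)^{N-1}$. It is a theorem for partition functions, but its action on line operators has only been tested at low orders. We assemble the $qq$-characters with $n$ insertions into a difference operator in $n$ variables. We prove that the operators of two dual theories are related by the Fourier transform of Macdonald theory, for all $N,M,n$ and in the general $\Omega$-background. From this we deduce the conjecture of Assel and Sciarappa on the Wilson loops $\mathbf{2}^{\otimes n}$ of $SU(2)$ theories with at most four flavors, and its extension to tensor powers of any antisymmetric representation of any node. For products of different representations, the duality holds up to universal contact terms, which do not vanish in general.
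\end{abstract}

\section{Introduction}
A web of $N$ D5-branes crossing $M$ NS5-branes describes a 5d $\CN=1$ linear quiver gauge theory with gauge group $U(N)^{M-1}$. S-duality transposes the web, and so it predicts that this theory is equivalent to the quiver $U(M)^{N-1}$ \cite{AHK,KMV}. For Nekrasov partition functions, this fiber-base duality was formulated in \cite{BPTY} and proved by Fukuda, Ohkubo and Shiraishi \cite{FOS}. Their proof compares two descriptions of a tensor product of Fock modules of the quantum toroidal $\mathfrak{gl}(1)$ algebra, one by free fields and one by generalized Macdonald functions.

Much less is known about line operators. Adding $n$ D3-branes to the web produces the higher $qq$-characters \cite{Nek,Kim,KP}, whose coefficients are expectation values of Wilson loops. Assel and Sciarappa \cite{AS} conjectured that S-duality maps these Wilson loops to each other. For $SU(2)$ with $N_f\leq4$ flavors, their conjecture states that the loop in the representation $\mathbf{2}^{\otimes n}$ equals its dual up to the $n$-th power of a monomial. They tested it up to two or three instantons for $n\leq 2$, and sometimes $n=3$. They also proposed a version for $SU(N)$ SQCD and its dual $SU(2)^{N-1}$. Soon after, Bourgine \cite{Bou} raised the S-duality transformation of the $qq$-characters themselves as an open problem. Several algebraic constructions of $qq$-characters are available \cite{BFHMZ,BDKZ,HJ}, but to our knowledge both questions have remained open.

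\paragraph{Main results.} Our first result is the transformation law of $qq$-characters. We collect all those with $n$ insertions in an element $\CX$ of a quantum torus with generators $x_1,\dots,x_n,y_1,\dots,y_n$. Let $\CX^T$ be the same object for the dual theory, and let $\sigma$ be the anti-involution exchanging $x_a$ and $y_a$. Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:intro}
\CX\,\sF=\sF\,\sigma(\CX^T),
\end{equation}
where $\sF$ is the asymptotically free eigenfunction of the Macdonald operators in $n$ variables. It depends neither on $N,M$ nor on the parameters of the web. For $n=1$ we have $\sF=1$, so that the doubly quantized Seiberg--Witten curves of the two theories coincide.

Our second result is the duality of Wilson loops in tensor powers (Theorem~\ref{thm:wilson}). The loop in the $n$-th power of the $j$-th antisymmetric representation of node $i$ equals the dual loop in the $n$-th power of the $i$-th antisymmetric representation of node $j$. For $N=M=2$, this is the $SU(2)$ conjecture of \cite{AS}, for all $n$, all $N_f\leq4$ and all instanton orders (Corollary~\ref{cor:SU2}).

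Our third result concerns products of different representations. When loops are extracted with nested contours on both sides, the naive duality is false for these products, already for $\mathbf{3}\otimes\bar{\mathbf{3}}$ in $SU(3)$ with six flavors. Formula \eqref{eq:intro} determines the missing contact terms, and a universal redefinition of the loops absorbs all of them (Proposition~\ref{prop:mixed}).

The proof computes one correlator in two bases. Its main step is a Gauss decomposition of an $n$-point Miura operator in the generalized Macdonald basis. For $n=1$ such a decomposition is due to Negu\c{t} \cite{Neg}. It is also analogous to the factorization of R-matrices \cite{KT}, with which Miura operators are identified in \cite{HJ}. We derive it directly. The outside results that we use are the eigenvalues and the Pieri rules of ordinary \cite{Mac} and generalized \cite{AFHKSY,BCS} Macdonald functions.

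\paragraph{Organization.} Section~\ref{sec:def} defines the observables and states the main theorem. Section~\ref{sec:free} expresses $\CX$ as a free field correlator, and Section~\ref{sec:gmp} evaluates this correlator in the generalized Macdonald basis. Wilson loops are treated in Section~\ref{sec:wilson}. The appendices contain two technical proofs.

\paragraph{Useful functions.} The parameters $q_1,q_2$ are indeterminates, and we set $q=q_1q_2$, $\theta=(1-q_1)(1-q_2)$ and $\kappa=\theta/(1-q)$. We will constantly use
\begin{equation}\label{eq:S}
S(z)=\frac{(1-q_1z)(1-q_2z)}{(1-z)(1-qz)}=1+\kappa\Big(\frac{z}{1-z}-\frac{qz}{1-qz}\Big),\qquad S(z)=S\Big(\frac1{qz}\Big).
\end{equation}
For $I\subset\{1,\dots,n\}$, we write $x_I=\prod_{a\in I}x_a$, $\bx=x_1\cdots x_n$ (similarly for $y$), and
\[
B_I(x)=\prod_{a<b,\ a\notin I,\ b\in I}S(x_b/x_a),\qquad C_I(x)=B_{I^c}(x).
\]
The cone $Q_+\subset\mathbb{Z}^n$ consists of the $\beta$ such that $x^{-\beta}$ is a product of ratios $x_{a+1}/x_a$.

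\paragraph{Partitions.} A tuple of partitions $\la$ always comes with weights $v_1,v_2,\dots$, one for each component. The box $(k,l)$ of the component $\alpha$ has weight $\chi_\square=v_\alpha q_1^{k-1}q_2^{l-1}$. With $A(\la)$ and $R(\la)$ the sets of addable and removable boxes, we define
\[
Y_\la(x)=\prod_\alpha(x-v_\alpha)\prod_{\square\in\la}S(\chi_\square/x)=\frac{\prod_{\square\in A(\la)}(x-\chi_\square)}{\prod_{\square\in R(\la)}(x-q\chi_\square)},\qquad
\xi_\la=\sum_\alpha v_\alpha-\theta\sum_{\square\in\la}\chi_\square .
\]
For two tuples $\la,\mu$, where $\la$ has weights $v_\alpha$, we set
\[
\CN(\la,\mu)=\prod_{\square\in\la}Y_\mu(\chi_\square)\prod_{\square\in\mu}\prod_\alpha(q\chi_\square-v_\alpha).
\]
Up to a monomial, this is the product of the usual Nekrasov factors. In particular it is a Laurent polynomial in the weights, and the two sets of weights may be taken equal.

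\section{$qq$-characters of linear quivers}\label{sec:def}
\subsection{Definition}
The web has independent parameters $u_i$, $w_j$ and $m_{ij}$, with $1\leq i\leq M$ and $1\leq j\leq N$. We put $\Bbbk=\mQ(q_1,q_2,m_{ij})$. S-duality is the transposition $(M,N,u,w,m_{ij})\mapsto(N,M,w,u,m_{ji})$, and we mark the objects of the dual theory with a superscript $T$. The Coulomb parameters and masses of the two theories are
\[
v_{ij}=w_jm_{1j}\cdots m_{ij}\quad(0\leq i\leq M),\qquad v^T_{ji}=u_im_{i1}\cdots m_{ij}\quad(0\leq j\leq N).
\]
An instanton configuration is a sequence $\bl=(\la_0,\dots,\la_M)$ of $N$-tuples of partitions, where $\la_i$ has weights $v_{i1},\dots,v_{iN}$. The flavor nodes are empty, $\la_0=\la_M=\varnothing$. The Nekrasov weight and the normalized average are
\[
Z(\bl)=\prod_{i=1}^{M-1}\Big(\frac{u_{i+1}}{u_i}\Big)^{|\la_i|}\ \frac{\prod_{i=1}^{M}\CN(\la_{i-1},\la_i)}{\prod_{i=1}^{M-1}\CN(\la_i,\la_i)},\qquad
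\langle f\rangle=\frac{\sum_{\bl}Z(\bl)f(\bl)}{\sum_{\bl}Z(\bl)}.
\]
We write $Y_i=Y_{\la_i}$ and $\La_i=u_iY_i/Y_{i-1}$. The following standard property determines $Z$ up to a constant, since both residues in it are nonzero.

\begin{lemma}\label{lem:var}
Let $\bl^+$ be obtained from $\bl$ by adding a box of weight $\chi$ to $\la_i$, with $0<i<M$. Then
\begin{equation}\label{eq:var}
Z(\bl^+)\Res_{x=\chi}\La^+_i(qx)+Z(\bl)\Res_{x=\chi}\La_{i+1}(x)=0 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:S}, adding the box to the first (resp.\ second) argument multiplies $\CN(\la,\mu)$ by $Y_\mu(\chi)$ (resp.\ $Y_\la(q\chi)$). So the numerator of $Z$ is multiplied by $Y_{i-1}(q\chi)Y_{i+1}(\chi)$. In $\CN(\la_i,\la_i)$, rescale the weights of the second argument by $c$. It is then multiplied by $c^NY_i(\chi/c)Y_i^+(qc\chi)$, whose limit at $c=1$ is $-\Res_{x=\chi}Y_i^+(qx)/\Res_{x=\chi}Y_i(x)^{-1}$.
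\end{proof}

Consider the quantum torus in which the $x_a$ commute, the $y_a$ commute, and $y_ax_b=q^{\delta_{ab}}x_by_a$. Its completion $\hat{\mathbb T}$ is spanned over $\Bbbk$ by Laurent monomials times power series in the ratios $x_{a+1}/x_a$ and $y_{a+1}/y_a$. The $\Bbbk$-linear anti-involution $\sigma$ of $\hat{\mathbb T}$ exchanges $x_a$ and $y_a$. For a function $\La$ of one variable, we set
\[
\sD[\La]=\sum_{I\subset\{1,\dots,n\}}\ \prod_{a\notin I}\big(-\La(x_a)\big)\,B_I(x)\,y_I .
\]

\begin{definition}
The $n$-point $qq$-character is
\begin{equation}\label{eq:defX}
\CX=\Big\langle\sD[\La_M]\cdots\sD[\La_1]\prod_{a=1}^nY_0(x_a)\Big\rangle=\sum_{\bi,\bj\in\mathbb{Z}^n}(-1)^{\sum_a(i_a+j_a)}\,W_{\bi,\bj}\prod_ay_a^{M-i_a}\prod_ax_a^{N-j_a}.
\end{equation}
At each order in $u$, it is expanded in the region $x_1\gg\cdots\gg x_n\gg w_1\gg\cdots\gg w_N$. The coefficient of each monomial in $u,w$ then lies in $\hat{\mathbb T}$.
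\end{definition}

For $i_1\leq\cdots\leq i_n$, the coefficient of $\prod_ay_a^{M-i_a}$ is, up to sign, the higher $qq$-character of \cite{Nek,KP} with highest term $\prod_au_1\cdots u_{i_a}Y_{i_a}(x_a)$. It is written out for $M=2$ in \eqref{eq:A1}. Following \cite{AS}, its coefficients in $x$ are Wilson loops, and our expansion amounts to extracting them with nested contours. Indeed
\[
W_{\bi,\bj}=\prod_a u_1\cdots u_{i_a}\,e_{j_a}(v_{i_a1},\dots,v_{i_aN})+\text{instanton corrections},
\]
so that the $a$-th insertion carries the $j_a$-th antisymmetric representation of node $i_a$.

\subsection{Fourier transform}
The operators $\sD_r=\sum_{|I|=r}B_I(x)y_I$ are the Macdonald operators with $t=q_1$, in a suitable gauge. The next statement is a formal version of the bispectral duality of \cite{NS}, and conjugation by $\sF$ is a form of Cherednik's Fourier transform \cite{Che}. We recall the proof in Appendix~\ref{app:F}.

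\begin{proposition}\label{prop:F}
There is a unique series $\sF=\sum_{\beta\in Q_+}x^{-\beta}c_\beta(y)$ with $c_0=1$ and $\sD_1\sF=\sF e_1(y)$. For $\beta\neq0$, the coefficient $c_\beta$ is a rational function over $\mQ(q_1,q_2)$, and a power series in the $y_{a+1}/y_a$ without constant term. Moreover $\sF$ commutes with $\bx$ and $\by$, and
\begin{equation}\label{eq:F}
\sD_r\,\sF=\sF\,e_r(y),\qquad e_r(x)\,\sF=\sF\,\sigma(\sD_r),\qquad\sigma(\sF)=\sF .
\end{equation}
\end{proposition}

\begin{theorem}\label{thm:main}
For all $N,M,n\geq1$, we have $\CX\,\sF=\sF\,\sigma(\CX^T)$ as formal series in $u$ and $w$.
\end{theorem}

\section{Free field realization}\label{sec:free}
Let $\mK$ be the field of iterated Laurent series in $u_1\gg\cdots\gg u_M$ over $\Bbbk$. Let $\mathbb{L}\supset\mK(y)$ be the field of iterated Laurent series in $y_1\gg\cdots\gg y_n$ over $\mK$. We denote by $\mD$ the algebra of finite sums of series $x^\alpha\sum_{\beta\in Q_+}x^{-\beta}g_\beta$ with $g_\beta\in\mathbb{L}$. Operators will be matrices with entries in $\mD$, written in a homogeneous basis of the Fock space below. The variables $w_j$ are always treated coefficient by coefficient.

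\subsection{Miura operator}
On the Fock space $\mK[p_k^{(i)}]_{k\geq1,\,1\leq i\leq M}$, graded by $\deg p_k^{(i)}=k$, we consider
\[
\eta_i(z)=\exp\Big(\sum_{k>0}\frac{z^k}{k}(1-q_1^k)\Big(p_k^{(i)}+(1-q^{-k})\sum_{l<i}p_k^{(l)}\Big)\Big)\exp\Big(-\sum_{k>0}z^{-k}(1-q_2^k)\frac{\partial}{\partial p_k^{(i)}}\Big).
\]
The sum $X(z)=\sum_iu_i\eta_i(z)=\sum_kX_kz^{-k}$ is the positive current of the quantum toroidal $\mathfrak{gl}(1)$ algebra at level $(M,0)$, in the normalization of \cite{BCS}. With $s=z'/z$, we have
\begin{equation}\label{eq:ope}
\eta_l(z)\eta_i(z')=\no{\eta_l(z)\eta_i(z')}\times\begin{cases}1,&l>i,\\ 1/S(s),&l=i,\\ S(s/q)/S(s),&l<i.\end{cases}
\end{equation}
We define the $n$-point Miura operator by
\[
\CL=\CL_M\cdots\CL_1,\qquad \CL_i=\sum_{J\subset\{1,\dots,n\}}(-u_i)^{|J|}\,C_J(x)\,\no{\prod_{a\in J}\eta_i(x_a)}\,y_J^{-1}.
\]
By the first line of \eqref{eq:ope}, this product is normal-ordered.

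\begin{lemma}\label{lem:fact}
Let $\hat y_a^{-1}=\prod_{b>a}S(x_b/x_a)\,y_a^{-1}$. Then $\CL=\ell_1\cdots\ell_n$, where
\[
\ell_a=\sum_r(-1)^rX^{(r)}(x_a)\,\hat y_a^{-r},\qquad X^{(r)}(z)=\sum_{k_1>\cdots>k_r}\ \prod_{l=1}^ru_{k_l}\eta_{k_l}(q^{1-l}z).
\]
\end{lemma}
\begin{proof}
Set $g_{ia}=u_i\eta_i(x_a)\hat y_a^{-1}$. The second line of \eqref{eq:ope} gives $\CL_i=(1-g_{i1})\cdots(1-g_{in})$. If $i>k$ and $b>a$, then $g_{ib}$ and $g_{ka}$ commute. Indeed, moving $y_b^{-1}$ through $\hat y_a^{-1}$ produces the factor $S(x_b/qx_a)/S(x_b/x_a)$, which is the contraction of $\eta_k(x_a)\eta_i(x_b)$. We may therefore regroup the factors of $\CL$ into $\ell_a=(1-g_{Ma})\cdots(1-g_{1a})$.
\end{proof}

Let $\psi^+(z)$ and $\psi^-(z)$ be the expansions of $\prod_aS(x_a/z)$ at $z=\infty$ and $z=0$, and let $\oint$ denote the constant term in $z$. The first relation below is proved in Appendix~\ref{app:H}.

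\begin{lemma}\label{lem:H}
Let $H^\pm=\oint\psi^\pm(z)X(z)-\kappa\sD_1$ and $\sP=\frac{q-1}{1-q_2}\sum_ip_1^{(i)}$. Then
\[
H^+\CL=\CL H^-,\qquad[\CL,\ \sP+e_1(x^{-1})]=0,\qquad[X_0,\sP]=(1-q)X_{-1}.
\]
\end{lemma}
The last two relations follow from $[\eta_i(z),\sP]=(1-q)z^{-1}\eta_i(z)$ and $[y_a^{-1},x_a^{-1}]=(q-1)x_a^{-1}y_a^{-1}$, which show that $\sP+e_1(x^{-1})$ commutes with every $g_{ia}$.

\subsection{Mukad\'e operator}
This operator represents one D5-brane. It was built in \cite{FOS} from the vertex operators of \cite{AFS}, and we give a direct construction in our conventions. Take the web with $N=1$ and parameters $u_i,w,m_i$. For a configuration $\nu$ of this web, set
\[
\rho_i(z)=Y_i(q^{-i}z)/Y_{i-1}(q^{-i}z),\qquad\text{so that}\quad\rho_i(\infty)=1,\quad\rho_i(0)=m_i .
\]
At each order $k$, the creation parts of the $\eta_i$ form a basis, and so do their annihilation parts. Hence there is a unique normal-ordered exponential $\sV_\nu$ such that
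\begin{equation}\label{eq:V}
\eta_i(z)\sV_\nu=\rho_i(z)\,\no{\eta_i(z)\sV_\nu},\qquad
\sV_\nu\eta_i(z)=\frac{w-z/q}{w-z}\,\frac{\rho_i(z)}{m_i}\,\no{\eta_i(z)\sV_\nu},
\end{equation}
with expansions at $z=\infty$ and $z=0$ respectively. We define $\sT=\sum_\nu Z(\nu)\sV_\nu$. Its matrix elements are power series in the $u_{i+1}/u_i$, and the component raising the degree by $k\in\mathbb{Z}$ is proportional to $w^k$. A prime will indicate the replacement $u_i\to u_im_i$.

\begin{proposition}\label{prop:T}
With $K=\prod_a(x_a-w)$, we have $\CL\,K\sT=K\sT\,\CL'$.
\end{proposition}
\begin{proof}
Let $\nu^+$ be obtained by adding a box of weight $\chi$ at node $k$, and put $\zeta=q^{k+1}\chi$. This multiplies $\rho_k(z)$ by $S(\zeta/qz)$ and $\rho_{k+1}(z)$ by $S(\zeta/z)^{-1}$. By \eqref{eq:S} and \eqref{eq:ope}, these are the contractions, on either side, of the extra factor in
\begin{equation}\label{eq:Vplus}
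\sV_{\nu^+}=\no{\sV_\nu\,\eta_{k+1}(\zeta)\eta_k(\zeta)^{-1}} .
\end{equation}
We first prove that
\begin{equation}\label{eq:XT}
(q^{-r}z-w)\,X^{(r)}(z)\,\sT=(z-w)\,\sT\,X'^{(r)}(z).
\end{equation}
By \eqref{eq:V}, the two sides are the expansions at $\infty$ and $0$ of
\[
(q^{-r}z-w)\sum_\nu Z(\nu)\sum_{k_1>\cdots>k_r}\prod_{l}u_{k_l}\rho_{k_l}(q^{1-l}z)\ \no{\sV_\nu\prod_l\eta_{k_l}(q^{1-l}z)} .
\]
At each order in $u$, its matrix elements are rational in $z$, and we must show that they have no pole on $\mathbb{C}^\times$. If both $k$ and $k+1$ occur among the $k_l$, then $Y_k$ cancels out. The prefactor removes the pole of $1/Y_0$, and $Y_M$ is a polynomial. The remaining poles are simple, and they come in pairs. A term of $\nu^+$ with $k_l=k$, and without $k+1$, has a pole at $q^{1-l}z=\zeta$. So does the term of $\nu$ in which $k$ is replaced by $k+1$. The two residues cancel by \eqref{eq:var} and \eqref{eq:Vplus}.

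Relation \eqref{eq:XT} says that $\ell_a\,(x_a-w)\sT=(x_a-w)\sT\,\ell'_a$. Since $\ell_a$ commutes with $x_b$ for $b\neq a$, the claim follows from Lemma~\ref{lem:fact}.
\end{proof}

\subsection{The correlator}
We return to general $N$. Let $\sT_j$ and $K_j$ be the above operators with $(u_i,w,m_i)$ replaced by $(v^T_{j-1,i},w_j,m_{ij})$. The primed weights of $\sT_j$ are then the unprimed weights of $\sT_{j+1}$. We set
\[
G=\langle0|\CL\,K_1\sT_1\cdots K_N\sT_N|0\rangle,\qquad G_0=\langle0|\sT_1\cdots\sT_N|0\rangle .
\]
The scalar series $G_0$ is invertible.

\begin{proposition}\label{prop:A}
We have $G=G_0\,\by^{-M}\CX$.
\end{proposition}
\begin{proof}
A configuration $\bl$ is a list $\nu^1,\dots,\nu^N$ of rank one configurations. Its contribution to $G_0$ is $\prod_jZ(\nu^j)\,\langle0|\sV_{\nu^1}\cdots\sV_{\nu^N}|0\rangle$. Add a box at node $i$ of $\nu^j$, and put $\zeta=q^{i+1}\chi$. By \eqref{eq:var}, the factor $Z(\nu^j)$ is multiplied by
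\[
-\frac{v^T_{j-1,i+1}}{v^T_{j-1,i}}\ \frac{\Res_{z=\zeta}\rho^{(j)}_{i+1}(z)}{\Res_{z=\zeta}\rho_i^{(j)+}(z)} .
\]
By \eqref{eq:V} and \eqref{eq:Vplus}, each $j'\neq j$ contributes a factor $\rho^{(j')}_{i+1}(\zeta)/\rho^{(j')}_i(\zeta)$, with an additional $m_{ij'}/m_{i+1,j'}$ if $j'<j$. These monomials turn the prefactor into $u_{i+1}/u_i$. Since $u_i\prod_j\rho_i^{(j)}(z)=\La_i(q^{-i}z)$, the total ratio is the one prescribed by \eqref{eq:var} in rank $N$. The contribution of $\bl$ is thus proportional to $Z(\bl)$.

Inserting $\CL$ replaces $u_i\eta_i(z)$ by $\La_i(q^{-i}z)$, that is, $\CL_i$ by $\by^{-i}\sD[\La_i]\by^{i-1}$. Finally $K_1\cdots K_N=\prod_aY_0(x_a)$.
\end{proof}

\section{Generalized Macdonald basis}\label{sec:gmp}
We use two known facts. First, $X_0$ has an eigenbasis $P_\la$, the generalized Macdonald functions \cite{AFHKSY}. It is indexed by $M$-tuples of partitions with weights $u_1,\dots,u_M$. The vector $P_\la$ has degree $|\la|$ and eigenvalue $\xi_\la$, and these eigenvalues are distinct. The second fact is the Pieri rule of Bourgine, Cassia and Stoyan \cite[\S3.2.1]{BCS}. For a box of weight $\chi$ added to the component $\la^{(i)}$, the coefficient of $P_{\la+\square}$ in $\big(\sum_lp_1^{(l)}\big)P_\la$ is the ordinary Macdonald Pieri coefficient times $\prod_{l>i}Y_{\la^{(l)}}(q\chi)/\big(qY_{\la^{(l)}}(\chi)\big)$. We only need the consequence
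\begin{equation}\label{eq:pieri}
\sP_{\la+\square,\la}\neq0 .
\end{equation}
From now on, matrices are written in this basis. The columns of $\sT$ refer to the basis with primed weights.

\subsection{Gauss decomposition}
Write $\tilde A=\sF^{-1}A\sF$. By \eqref{eq:F}, we have $\tilde\sD_1=\sum_ay_a$, and $e_r(x)$, $e_r(x^{-1})$ become respectively
\[
\tilde e_r=\sum_{|I|=r}x_IB_I(y),\qquad\tilde e_{-r}=\bx^{-1}\tilde e_{n-r}=\sum_{|J|=r}x_J^{-1}C_J(y).
\]
Let $\mD_\pm\subset\mD$ be the subalgebra of polynomials in $x_1^{\pm1},\dots,x_n^{\pm1}$ with coefficients in $\mK(y)$. Expanding $\psi^\pm(z)=\sum_k\psi_k^\pm z^{\mp k}$, we find
\[
\tilde H^\pm=H^0+\sum_{k>0}\tilde\psi^\pm_kX_{\mp k},\qquad H^0=X_0-\kappa\sum_ay_a,\qquad\tilde\psi_k^\pm\in\mD_\pm,
\]
with $\tilde\psi_1^+=\theta\tilde e_1$ and $\tilde\psi_1^-=q^{-1}\theta\tilde e_{-1}$. The commutator with $H^0$ multiplies a term $g(y)x^\beta$ of the entry $(\la,\mu)$, on the left, by
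\begin{equation}\label{eq:ad}
\xi_\la-\xi_\mu-\kappa\sum_a(1-q^{-\beta_a})y_a .
\end{equation}
This factor vanishes only if $\la=\mu$ and $\beta=0$. By induction on the degree, there are unique matrices $\CR_\pm$ such that $\CR_+-1$ strictly raises the degree, $\CR_--1$ strictly lowers it, and
\[
\tilde H^+\CR_+=\CR_+H^0,\qquad\CR_-\tilde H^-=H^0\CR_- .
\]
The entry $(\la,\mu)$ of $\CR_\pm$ lies in $\mD_\pm$ and is homogeneous of degree $|\la|-|\mu|$ in $x$.

The matrices $\tilde H^+$ and $\CR_+^{\pm1}$ are row-finite, while $\tilde H^-$ and $\CR_-^{\pm1}$ are column-finite. Each coefficient in $w$ of $K\sT$ is both. Every product below has row-finite factors on the left, column-finite factors on the right, and at most one other factor between them. It is therefore well defined and associative.

\begin{proposition}\label{prop:gauss}
We have $\tilde\CL=\CR_+\CR_0\CR_-$, where $\CR_0$ is diagonal with entries
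\[
r_\la=\by^{-M}\prod_aY_\la(y_a).
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:H}, the matrix $\CR_0=\CR_+^{-1}\tilde\CL\CR_-^{-1}$ commutes with $H^0$. By \eqref{eq:ad}, it is diagonal and its entries $r_\la$ do not involve $x$. The vacuum entry of $\CL$ is $\prod_i\by^{-1}\sD[u_i]$, so \eqref{eq:F} gives $r_\varnothing=\prod_{i,a}(1-u_i/y_a)$, as required.

Let $\la^+=\la+\square$, where the box has weight $\chi$. Lemma~\ref{lem:H} gives $(X_{-1})_{\la^+\la}=-\kappa\chi\,\sP_{\la^+\la}$, and the equation defining $\CR_+$ then gives
\[
(\CR_+)_{\la^+\la}=\kappa\,\sP_{\la^+\la}\,\Gamma,\qquad\Gamma=\sum_ax_aB_{\{a\}}(y)\frac{\chi}{y_a-\chi}.
\]
Since $E=\sP+\tilde e_{-1}$ commutes with $\tilde\CL$, we have $\CR_0\CR_-E\CR_-^{-1}=\CR_+^{-1}E\CR_+\CR_0$. We take the entry $(\la^+,\la)$ and divide by \eqref{eq:pieri}, which yields $r_{\la^+}=\big(1+\kappa[\tilde e_{-1},\Gamma]\big)r_\la$. The term without $x$ in the bracket is
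\[
1+\kappa\sum_a\Big(\frac{\chi}{y_a-\chi}\prod_{b\neq a}S(y_a/y_b)-\frac{q\chi}{y_a-q\chi}\prod_{b\neq a}S(y_a/qy_b)\Big).
\]
By \eqref{eq:S}, this is the partial fraction expansion in $\chi$ of $\prod_aS(\chi/y_a)$. The formula for $r_\la$ follows by induction on $|\la|$.
\end{proof}

\subsection{Conjugation of the Mukad\'e operator}
The next proposition shows that each D5-brane produces one factor of the dual $qq$-character.

\begin{proposition}\label{prop:Q}
The matrix $\sQ=\CR_-\tilde K\sT\,\CR'^{-1}_-$ has entries
\[
\sQ_{\la\mu}=\sT_{\la\mu}\sum_Ix_IB_I(y)\prod_{a\notin I}\Big(-w\frac{Y'_\mu(y_a)}{Y_\la(y_a)}\Big)=\sT_{\la\mu}\ \sigma\big(\sD[wY'_\mu/Y_\la]\big).
\]
\end{proposition}
\begin{proof}
Propositions~\ref{prop:T} and \ref{prop:gauss} provide a second expression,
\[
\sQ=\CR_0^{-1}\CR_+^{-1}\tilde K\sT\,\CR'_+\CR'_0 .
\]
The first expression has entries in $\bx\,\mD_-$, and the second has entries in $\mD_+$. Hence only the square-free monomials $x_I$ occur. The second expression also shows that the term without $x$ is $(-w)^n\sT_{\la\mu}\,r'_\mu/r_\la$. This is the claim for $I=\varnothing$, for any number of variables.

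We reduce the general case to this one. Let $J=I^c$, and mark by a superscript $J$ the objects built from the variables indexed by $J$. Let $\pi$ be the endomorphism of $\mD_-$ setting $x_a^{-1}=0$ for $a\in I$. Let $\iota:\mD_-^J\to\mD_-$ be the homomorphism
\[
y_a\mapsto y_a,\qquad x_a^{-1}\mapsto x_a^{-1}\prod_{b\in I,\ b>a}S(y_b/y_a)\qquad(a\in J).
\]
Then $\pi(\tilde e_{-r})=\iota(\tilde e^J_{-r})$. The coefficient $\psi_k^-$ is a polynomial in the $e_r(x^{-1})$ which does not depend on the number of variables. So $\pi(\tilde H^-)$ and $\iota(\tilde H^{-,J})$ differ by $\kappa\sum_{a\in I}y_a$, which is central in the image of $\pi$. By uniqueness, $\pi(\CR_-)=\iota(\CR_-^J)$, and similarly for $\CR'_-$. Now
\[
\bx^{-1}\sQ=\CR_-\big|_{y\to qy}\ \Big(\sum_r(-w)^r\tilde e_{-r}\Big)\ \sT\,\CR'^{-1}_-,
\]
and both $\pi$ and $\iota$ commute with the rescaling of all the $y_a$ by $q$. We conclude that $\pi(\bx^{-1}\sQ)=\iota(x_J^{-1}\sQ^J)$. It remains to compare the coefficients of $x_J^{-1}$. We use $\iota(x_J^{-1})=x_J^{-1}B_I(y)$, and the known term without $x$ of $\sQ^J$.
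\end{proof}

\subsection{Proof of the duality}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\langle0|\CR_+=\langle0|$ and $\CR_-|0\rangle=|0\rangle$, Proposition~\ref{prop:gauss} gives $\tilde G=r_\varnothing\langle0|\sQ_1\cdots\sQ_N|0\rangle$. The intermediate states form a configuration $\boldsymbol\mu=(\mu_0,\dots,\mu_N)$ of the dual quiver. By Proposition~\ref{prop:Q},
\begin{equation}\label{eq:B}
\tilde G=\by^{-M}\sum_{\boldsymbol\mu}\tau(\boldsymbol\mu)\ \sigma\Big(\sD[\La_N^T]\cdots\sD[\La_1^T]\prod_aY_0^T(x_a)\Big),\qquad\tau(\boldsymbol\mu)=\prod_{j=1}^N(\sT_j)_{\mu_{j-1}\mu_j},
\end{equation}
and $\sum_{\boldsymbol\mu}\tau(\boldsymbol\mu)=G_0$. We claim that $\tau$ is proportional to $Z^T$. This could be read off from the matrix elements computed in \cite{FOS}, but the case $n=1$ of Proposition~\ref{prop:Q} gives it directly in our conventions.

For $n=1$ and $|\nu|=|\la|+1$, formula \eqref{eq:ad} gives
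\[
(\CR_-)_{\la\nu}=\frac{f_{\la\nu}}{\chi_{\la\nu}-y}\,x^{-1},\qquad f=q^{-1}X_1,\qquad\chi_{\la\nu}=\frac{\xi_\la-\xi_\nu}{\theta}.
\]
The term without $x$ in Proposition~\ref{prop:Q} therefore reads
\[
\sum_\nu\frac{f_{\la\nu}\sT_{\nu\mu}}{\chi_{\la\nu}-y}-\sum_\nu\frac{\sT_{\la\nu}f'_{\nu\mu}}{\chi'_{\nu\mu}-y/q}=w\,\sT_{\la\mu}\Big(1-\frac{Y'_\mu(y)}{Y_\la(y)}\Big).
\]
The quantity $\chi_{\la\nu}$ equals the weight of an addable box only if $\nu=\la+\square$. The poles of the two sums are distinct, because the $m_i$ are indeterminates. Taking residues, for a box of weight $\chi$ added to $\la$ or to $\mu$, we obtain
\[
f_{\la\la^+}\sT_{\la^+\mu}=\sT_{\la\mu}\Res_{y=\chi}\frac{wY'_\mu(y)}{Y_\la(y)},\qquad
\sT_{\la\mu}f'_{\mu\mu^+}=-\sT_{\la\mu^+}\Res_{y=\chi}\frac{wY'_{\mu^+}(qy)}{Y_\la(qy)}.
\]
We apply the first relation to $\sT_{j+1}$ and the second to $\sT_j$. This evaluates the product $(\sT_j)_{\mu_{j-1}\mu_j}\,f_{\mu_j\mu_j^+}\,(\sT_{j+1})_{\mu_j^+\mu_{j+1}}$ in two ways, and shows that
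\[
\tau(\boldsymbol\mu^+)\Res_{y=\chi}\La_j^{T+}(qy)+\tau(\boldsymbol\mu)\Res_{y=\chi}\La^T_{j+1}(y)=0 .
\]
This is the relation \eqref{eq:var} for the dual quiver, so $\tau$ is indeed proportional to $Z^T$. Hence \eqref{eq:B} becomes $\sF^{-1}G\sF=G_0\,\by^{-M}\sigma(\CX^T)$. The expansion in $\mathbb{L}$ is exactly the one prescribed for $\sigma(\CX^T)$. Comparing with Proposition~\ref{prop:A} proves the theorem.
\end{proof}

\section{S-duality of Wilson loops}\label{sec:wilson}
\subsection{Tensor powers}
\begin{theorem}\label{thm:wilson}
For $\bi=(i,\dots,i)$ and $\bj=(j,\dots,j)$, we have $W_{\bi,\bj}=W^T_{\bj,\bi}$.
\end{theorem}
\begin{proof}
Let $\mathrm{CT}$ be the constant term on $\hat{\mathbb T}$. Monomials with opposite exponents commute, and only finitely many pairs of monomials contribute to $\mathrm{CT}(AB)$. So $\mathrm{CT}(AB)=\mathrm{CT}(BA)$. Since $\sF$ commutes with $\bx$ and $\by$, Theorem~\ref{thm:main} gives
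\[
\by^{i-M}\,\CX\,\bx^{j-N}=\sF\ \by^{i-M}\,\sigma(\CX^T)\,\bx^{j-N}\ \sF^{-1}.
\]
The constant terms of the two sides are $W_{\bi,\bj}$ and $W^T_{\bj,\bi}$, up to the same sign.
\end{proof}

\begin{remark}
Flavors can be decoupled at the four corners of the web, for $N,M\geq2$. Take $v_{1j}$, $v^T_{1i}$ and $m_{ij}$ as coordinates. The corner parameters $m_{11}$, $m_{1N}^{-1}$, $m_{M1}^{-1}$, $m_{MN}$ enter $Z$ and $m_{11}^n\CX$ only through $m_{11}Y_0$ and $u_MY_M$, and they do so polynomially. The same holds in the dual theory. After multiplication by $m_{11}^n$, both theorems therefore remain true when any of the corner parameters are set to zero.
\end{remark}

\subsection{$SU(2)$ theories}
Let $N=M=2$. We introduce the K\"ahler parameters $Q_F=v_{12}/v_{11}$ and $Q_B=v^T_{12}/v^T_{11}$, and the corner parameters $(c_1,c_2,c_3,c_4)=(m_{11},m_{12}^{-1},m_{21}^{-1},m_{22})$. By homogeneity we may set $v_{11}=1$. The Nekrasov weight is $\prod_{\square\in\la}P(\chi_\square)/\CN(\la,\la)$, with
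\[
P(x)=Q_B(1-qc_1x)(1-c_3x)(qx-Q_Fc_2)(x-Q_Fc_4).
\]
Setting $4-N_f$ of the $c_k$ to zero gives the theory with $N_f$ flavors. We normalize the loop with $\bi=\bj=(1,\dots,1)$ as $\omega_n=(u_1w_1m_{11})^{-n}W_{\bi,\bj}$. From \eqref{eq:defX}, $(-1)^n\omega_n$ is the coefficient of $x_1\cdots x_n$ in
\begin{equation}\label{eq:A1}
\Big\langle\sum_{J\subset\{1,\dots,n\}}\ \prod_{a\notin J}Y_\la(x_a)\prod_{b\in J}\frac{P(x_b/q)}{Y_\la(x_b/q)}\prod_{a\notin J,\ b\in J}S(x_a/x_b)\Big\rangle .
\end{equation}
The $SU(2)$ Wilson loop is $\langle W_{\mathbf 2^{\otimes n}}\rangle=Q_F^{-n/2}\omega_n$, whose classical part is $(Q_F^{1/2}+Q_F^{-1/2})^n$. The normalizing monomial $u_1w_1m_{11}$ is invariant under transposition, and so we obtain the conjecture of \cite{AS}.

\begin{corollary}\label{cor:SU2}
For all $n$ and all values of the $c_k$, including zero,
\[
\omega_n(Q_F,Q_B;c_1,c_2,c_3,c_4)=\omega_n(Q_B,Q_F;c_1,c_3,c_2,c_4).
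\]
Equivalently, $\langle W_{\mathbf 2^{\otimes n}}\rangle^T=(Q_F/Q_B)^{n/2}\langle W_{\mathbf 2^{\otimes n}}\rangle$ for all $N_f\leq4$.
\end{corollary}

\subsection{Mixed products}
\begin{proposition}\label{prop:mixed}
For all $\bi,\bj$, the difference $W_{\bi,\bj}-W^T_{\bj,\bi}$ is a finite linear combination of the $W_{\bi-\gamma,\bj-\beta}$ with $\beta,\gamma\in Q_+\setminus\{0\}$, with coefficients in $\mQ(q_1,q_2)$ determined by $\sF$. Moreover, let $\hat W_{\bi,\bj}$ be defined by the expansion \eqref{eq:defX} of $\sF^{-1/2}\CX\sF^{1/2}$. Then
\[
\hat W_{\bi,\bj}=\hat W^T_{\bj,\bi}\qquad\text{for all }\bi,\bj,
\]
and $\hat W_{\bi,\bj}=W_{\bi,\bj}$ when $\bi$ and $\bj$ are constant.
\end{proposition}
\begin{proof}
We expand $\sigma(\CX^T)=\sF^{-1}\CX\sF$. The non-constant monomials of $\sF^{\pm1}$ are of the form $y^{-\gamma}x^{-\beta}$ with $\beta,\gamma\in Q_+\setminus\{0\}$. Only finitely many contribute, because the degrees of $\CX$ in $x_1,\dots,x_k$ and in $y_1,\dots,y_k$ are at most $kN$ and $kM$. The square root is given by the binomial series, and it is fixed by $\sigma$. Therefore
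\[
\sF^{-1/2}\CX\sF^{1/2}=\sF^{1/2}\sigma(\CX^T)\sF^{-1/2}=\sigma\big(\sF^{-1/2}\CX^T\sF^{1/2}\big).
\]
The last statement follows from the cyclicity of $\mathrm{CT}$.
\end{proof}

\paragraph{Example.} Take $N=3$, $M=2$, $\bi=(1,1)$ and $\bj=(1,2)$. This compares the loop $\mathbf 3\otimes\bar{\mathbf 3}$ of $SU(3)$ with six flavors to the loop $(\mathbf 2,\mathbf 2)$ of $SU(2)\times SU(2)$. The relevant monomial is $y_1y_2x_1^2x_2$. By \eqref{eq:rec}, $\sF=1-q^{-1}\kappa\,h+\cdots$ with $h=y_1^{-1}y_2x_1^{-1}x_2$. In view of the degree bounds, the only contribution to the difference comes from the term $-u_1u_2v_{21}v_{22}v_{23}\,y_1^2x_1^3$ of $\CX$. Since $[h,y_1^2x_1^3]=q^2(1-q)\,y_1y_2x_1^2x_2$, we find
\[
W_{\bi,\bj}-W^T_{\bj,\bi}=-q_1q_2(1-q_1)(1-q_2)\,u_1u_2\,v_{21}v_{22}v_{23}\neq0 .
\]
This contact term depends only on the couplings and the masses. In the normalization of the above remark, it is proportional to $m_{11}m_{23}$. It thus disappears when the four corners are decoupled, in agreement with the computations of \cite{AS} for $SU(3)$ with two flavors.

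\section{Discussion}
We have shown that fiber-base duality acts on $qq$-characters by a Fourier transform in the D3-brane variables. The covariance of Wilson loops in tensor powers reflects the invariance of a trace under this transform. For other products of representations, the duality holds after the correction of Proposition~\ref{prop:mixed}. All our identities are between formal series, and we make no claim about convergence.

Some predictions of \cite{AS} are not covered here. The theories with $N_f=5,6,7$ do not come from a rectangular web, and we have not addressed the expansion of Wilson loops in characters of $E_{N_f+1}$. It would also be interesting to treat periodic webs, where Wilson loops are expected to be dual to Wilson surfaces \cite{AKKS}. The vacuum expectation value is then replaced by a trace, in which the outer factors of the Gauss decomposition no longer drop out.

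\appendix
\section{The Fourier kernel}\label{app:F}
We prove Proposition~\ref{prop:F}. Write $B_{\{b\}}(x)=\sum_{\gamma\in Q_+}B_{b,\gamma}\,x^{-\gamma}$. The equation $\sD_1\sF=\sF e_1(y)$ is the recursion
\begin{equation}\label{eq:rec}
c_\beta\sum_b(1-q^{-\beta_b})y_b=\sum_b\ \sum_{\gamma\neq0,\ \beta-\gamma\in Q_+}B_{b,\gamma}\,q^{\gamma_b-\beta_b}\,y_b\,c_{\beta-\gamma},
\end{equation}
which has a unique solution, rational in $y$. Let $k$ be the first index with $\beta_k\neq0$. The sum on the left is $y_k$ times an invertible power series, and only indices $b>k$ occur on the right. By induction, $c_\beta$ is a power series divisible by $y_{k+1}/y_k$. As $\sF$ has total degree zero in $x$ and in $y$, it commutes with $\bx$ and $\by$.

Put $t=q_1$, and let $y_a$ act on series in $x$ as $t^{n-a}$ times the shift $x_a\to qx_a$. Conjugation by
\[
\Delta=\prod_{a<b}\frac{(qx_b/x_a;q)_\infty}{(qx_b/tx_a;q)_\infty}
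\]
turns $\sD_r$ into the Macdonald operator $\Delta\sD_r\Delta^{-1}$. Let $\rho$ be a strict partition with $n$ parts. The left-hand sum in \eqref{eq:rec} does not vanish at $y_a=q^{\rho_a}t^{n-a}$. Hence $\Delta\sF x^\rho$ is the Macdonald polynomial $P_\rho(x;q,t)$, and the same holds for the partitions $\rho+\mathbf 1_I$. At this value of $y$, the eigenvalue of the $r$-th operator is $e_r(y)$, and the Pieri rule reads
\[
e_r(x)P_\rho=\sum_{|I|=r}B_I(y)\,P_{\rho+\mathbf 1_I}
\]
\cite[Ch.~VI, \S4 and \S6]{Mac}. These values of $y$ are Zariski dense, which proves the first two identities in \eqref{eq:F}. Applying $\sigma$ to the second one gives $\sD_1\sigma(\sF)=\sigma(\sF)e_1(y)$. The term without $x$ in $\sigma(\sF)$ is $1$, so $\sigma(\sF)=\sF$ by uniqueness.

\section{The intertwining relation}\label{app:H}
We prove the relation $H^+\CL=\CL H^-$ of Lemma~\ref{lem:H}. By \eqref{eq:S} and \eqref{eq:ope}, the operator $\psi^+(z)\eta_k(z)$ commutes with $\CL_l$ for $l>k$, and $\psi^-(z)\eta_k(z)$ commutes with $\CL_l$ for $l<k$. In the resulting products, all contractions are expanded in the same direction as $\psi^\pm$, so that constant terms are finite sums. By the Leibniz rule, it is enough to show that
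\begin{equation}\label{eq:local}
u_k\oint\big(\psi^+(z)\eta_k(z)\CL_k-\CL_k\psi^-(z)\eta_k(z)\big)=\kappa\,[\sD_1,\CL_k].
\end{equation}
We drop the index $k$ and write $\eta_J=\prod_{b\in J}\eta(x_b)$. In the term $J$ of the left-hand side, normal ordering leaves the difference between the two expansions of $\prod_{a\notin J}S(x_a/z)$. This difference is supported at $z=x_a$ and $z=qx_a$. By \eqref{eq:S}, the left-hand side equals
\begin{equation}\label{eq:res}
\kappa\sum_J\sum_{a\notin J}(-u)^{|J|+1}C_J\Big(\prod_{b\notin J\cup\{a\}}S(x_a/x_b)\,\no{\eta(qx_a)\eta_J}-\prod_{b\notin J\cup\{a\}}S(x_b/x_a)\,\no{\eta(x_a)\eta_J}\Big)y_J^{-1}.
\end{equation}
For the right-hand side, let $a\notin J$ and $J'=J\cup\{a\}$. Checking one pair of indices at a time, with $S(x_a/x_b)=S(x_b/qx_a)$, we find
\begin{align*}
B_{\{a\}}\,(y_aC_Jy_a^{-1})&=C_J\,(y_J^{-1}B_{\{a\}}y_J),\\
B_{\{a\}}\,(y_aC_{J'}y_a^{-1})&=C_J\prod_{b\notin J'}S(x_a/x_b),\\
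C_{J'}\,(y_{J'}^{-1}B_{\{a\}}y_{J'})&=C_J\prod_{b\notin J'}S(x_b/x_a).
\end{align*}
The first identity shows that the term $a$ of $\sD_1$ commutes with the term $J$ of $\CL_k$. The other two compute its commutator with the term $J'$, and they reproduce \eqref{eq:res}. This proves \eqref{eq:local}.

\end{document}
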